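\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\doc}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\rd{\R^d}
\def\per{{\rm per}}
\def\Re{{\rm Re}\,}
\def\T{\mathcal{T}}
\def\I{\mathcal{I}}

\begin{document}
\title{Resolvent approximations of arbitrary order in homogenization of fourth-order and other periodic elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
Let $A_\e$ be a strongly elliptic system of order $2m$ in $\rd$ with measurable $\e$-periodic coefficients; no symmetry is assumed. For every $L$ we approximate $(A_\e+1)^{-1}$ with remainder $(C\e)^L$ in the operator $L^2$-norm and $C^L\e^{L-m}$ in the operator energy norm. For $L\le 2m$ the approximation is a finite sum of two-scale terms $\phi(x/\e)P_\e(D)\psi(x/\e)$. For $L>2m$ it also contains correctors of another kind. We prove that these cannot be avoided: if $d\ge2$, then for generic coefficients no finite sum of two-scale terms has remainder $o(\e^{2m})$. In particular, the optimal order of two-scale approximation for fourth-order operators is $\e^4$.

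\end{footnotesize}
\bigskip

\section{Introduction}

We deal with the differential operator (DO)
\begin{equation}\label{1.1}
A_\e=\sum_{|\alpha|=|\beta|=m}D^\alpha a_{\alpha\beta}(x/\e)D^\beta,\qquad D=-i\nabla,\quad \e\in(0,1],
\end{equation}
acting in the whole space $\rd$. Its coefficients are bounded measurable 1-periodic matrices subject to a G\aa rding inequality. The model case is the scalar fourth-order operator ($m=2$) with a real symmetric tensor of coefficients.

It is classical \cite{ZKOK} that the resolvent of $A_\e$ converges strongly to the resolvent of a homogenized operator $\hat A$ with constant coefficients. The operator estimate
\[
\|(A_\e+1)^{-1}-(\hat A+1)^{-1}\|_{L^2\to L^2}\le C\e
\]
was proved in \cite{V}, \cite{KS}, \cite{P16}, and in the model case its order was raised to $\e^2$ in \cite{PSb}. Our starting point is the paper \cite{P} by Pastukhova. There, in the model case, the resolvent of a perturbed homogenized operator is supplemented with correctors so that the remainder is
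\begin{equation}\label{1.2}
O(\e^3)\ \text{ in the }(L^2\to L^2)\text{-norm},\qquad O(\e^2)\ \text{ in the }(L^2\to H^2)\text{-norm};
\end{equation}
see also \cite{SS20}. The sharpest $L^2$-result known to us is due to Sloushch and Suslina \cite{SS23}. For selfadjoint matrix operators of order $2m$ they obtained
\begin{equation}\label{1.3}
(A_\e+1)^{-1}=(\hat A+1)^{-1}+\sum_{j=1}^{2m-1}\e^j\mathcal K_{j,\e}+O(\e^{2m}).
\end{equation}
For nonselfadjoint systems the order $\e^2$ was reached in \cite{P22}. In the $(L^2\to H^m)$-norm the order $\e^2$ was reached in \cite{P21}, and the order $\e^3$, for scalar selfadjoint operators with $2m\ge6$, in \cite{P25}.

All these results, like their second-order prototypes \cite{BS1}, \cite{BS2}, stop at or before the order $\e^{2m}$ in $L^2$ and $\e^m$ in $H^m$. Expansions of arbitrary order are known for second-order equations with smooth or specially prepared right-hand sides \cite{BP}, \cite{KMS}, \cite{LZ}. In \cite[\S1.2]{LZ} a restriction on the right-hand side is described as necessary.

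The aim of this paper is to remove the limitation on the order and to explain it. For every integer $L\ge1$ we prove that
\begin{equation}\label{1.4}
(A_\e+1)^{-1}=T_\e+\sum_{1\le j<L/(2m)}(-1)^{j-1}\e^{2mj}B_{j,\e}+O\big((C\e)^L\big)
\end{equation}
in the operator $L^2$-norm, with $C$ independent of $L$. The same approximation has remainder $C^L\e^{L-m}$ in the $(L^2\to H^m)$-norm. Here $T_\e$ is a two-scale operator, made of finitely many cell functions and the resolvent of one DO with constant coefficients. Each $B_{j,\e}$ is the rescaling of a fixed bounded periodic operator, and it acts essentially at distances of the order of the period. We call the $B_{j,\e}$ \emph{microscopic correctors}. They are absent if $L\le2m$.

In the model case $T_\e$ alone gives the remainder $O(\e^4)$, which is the order in (\ref{1.3}). With one microscopic corrector the orders in (\ref{1.2}) become $\e^8$ and $\e^6$, with two they become $\e^{12}$ and $\e^{10}$, and so on.

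We also prove that two-scale terms alone cannot go further. For $d\ge2$ and generic coefficients, no finite sum of terms $\phi(x/\e)P_\e(D)\psi(x/\e)$ has remainder $o(\e^{2m})$, whatever the periodic functions $\phi,\psi$ and the multipliers $P_\e$ are. The word ``generic'' cannot be replaced by ``nonconstant'': for $A_\e=\Delta\kappa(x/\e)\Delta$ the order $\e^4$ can be exceeded by such sums if and only if $1/\kappa$ is a trigonometric polynomial. The exact statements are Theorems \ref{th1} and \ref{th2}.

\section{The statement of the problem}

{\bf 2.1.} Let $d,m,n\ge1$ and $Y=[-1/2,1/2)^d$. Functions take values in $\C^n$, and $\|\cdot\|$, $(\cdot,\cdot)$ denote the norm and the inner product of $L^2(\rd)$. The norm of $H^s(\rd)$ is $\|(1-\Delta)^{s/2}u\|$. The coefficients of (\ref{1.1}) are measurable 1-periodic complex $n\times n$ matrices such that, for some $\lambda>0$,
\begin{equation}\label{2.1}
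|a_{\alpha\beta}|\le\lambda^{-1},\qquad
\Re\sum_{\alpha,\beta}(a_{\alpha\beta}D^\beta u,D^\alpha u)\ge\lambda\|\,|D|^mu\|^2\quad\forall u\in H^m(\rd).
\end{equation}
By the Lax--Milgram theorem, $A_\e+1$ is an isomorphism of $H^m(\rd)$ onto $H^{-m}(\rd)$. We write $A$ for the operator with $\e=1$ and put
\[
b_\e(x)=b(x/\e)\ \text{ for periodic } b,\qquad (U_\e f)(x)=\e^{-d/2}f(x/\e).
\]
Unless another dependence is indicated, $c$ and $C$ are positive constants depending only on $d,m,n,\lambda$.

\bigskip
{\bf 2.2.} In Section 3 we define, by recurrent cell problems, periodic matrices $N^\gamma(y)$, $M^\gamma(y)$ and constant matrices $\hat a_\gamma$, indexed by multiindices $\gamma$. We have $N^0=M^0=I$ and $N^\gamma=M^\gamma=0$ for $0<|\gamma|<m$. We also fix there a small number $r=r(d,m,n,\lambda)\in(0,1]$.

Given an integer $L\ge1$, let $p$ be the least integer with $2p\ge L+d$. The homogenized operator and the two-scale part of the approximation are
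\begin{equation}\label{2.2}
\hat A_\e=\sum_{2m\le|\gamma|<2m+L}\e^{|\gamma|-2m}\hat a_\gamma D^\gamma+\lambda(\e/r)^{2p}(-\Delta)^{m+p},
\end{equation}
\begin{equation}\label{2.3}
T_\e=\sum_{|\gamma|+|\delta|<L}\e^{|\gamma|+|\delta|}\,N^\gamma_\e\,D^{\gamma+\delta}(\hat A_\e+1)^{-1}M^\delta_\e .
\end{equation}
The terms of (\ref{2.2}) with $|\gamma|=2m$ form the usual operator $\hat A$. The last term makes $\hat A_\e$ strongly elliptic and takes the place of smoothing operators. Owing to it, $T_\e$ is bounded from $H^{-m}(\rd)$ to $H^m(\rd)$; see Section 4.

For $1\le j<L/(2m)$ the microscopic correctors are
\begin{equation}\label{2.4}
B_{j,\e}=U_\e B_jU_\e^{-1},\qquad
B_j=A^{-j}-\sum_{|\gamma|+|\delta|<L}N^\gamma D^{\gamma+\delta}\hat A_1^{-j}M^\delta ,
\end{equation}
where $\hat A_1$ is (\ref{2.2}) with $\e=1$. Both terms in $B_j$ are unbounded, but their singularities cancel. The precise definition, in terms of problems on the cell, is given in Section 5.2. The operator $B_j$ depends on $L$ but not on $\e$, and it commutes with integer translations.

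\begin{theorem}\label{th1}
Assume (\ref{2.1}). For all $L\ge1$, $\e\in(0,1]$ and $s,t\in[0,m]$,
\begin{equation}\label{2.5}
\Big\|(A_\e+1)^{-1}-T_\e-\sum_{1\le j<L/(2m)}(-1)^{j-1}\e^{2mj}B_{j,\e}\Big\|_{H^{-s}\to H^t}\le C^L\e^{L-s-t},
\end{equation}
where $C$ depends only on $d,m,n,\lambda$. Moreover, $\|B_j\|_{H^{-m}\to H^m}\le C^L$ and
\begin{equation}\label{2.6}
\|1_{Y+x}\,B_j\,1_{Y+x'}\|_{L^2\to L^2}\le C_L(1+|x-x'|)^{-d-(L-2mj)},\qquad x,x'\in\Z^d,
\end{equation}
where $C_L$ depends also on $L$.
\end{theorem}

{\bf 2.3.} By a \emph{two-scale approximation} we mean any family
\begin{equation}\label{2.7}
\T_\e=\sum_{i=1}^J\phi_i(x/\e)\,P_{i,\e}(D)\,\psi_i(x/\e).
\end{equation}
Here $J$ and the matrices $\phi_i,\psi_i\in L^2_\per(Y)$ do not depend on $\e$. The matrix symbols $P_{i,\e}\in L^\infty(\rd)$ may depend on $\e$ in any way, and no uniform bound is imposed on them. The operator (\ref{2.3}) and the approximations of \cite{P} are of this form. The form $(\T_\e f,h)$ is defined for Schwartz functions $f,h$. Norms of expressions containing $\T_\e$ are computed on such functions and may be infinite.

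For $L=2m$, Theorem \ref{th1} gives a two-scale approximation with remainder $O(\e^{2m-s-t})$. The matching lower bound is
\begin{equation}\label{2.8}
\liminf_{\e\to0}\ \e^{s+t-2m}\,\|(A_\e+1)^{-1}-\T_\e\|_{H^{-s}\to H^t}>0\qquad\forall s,t\in[0,m].
\end{equation}
Let $\mathcal X$ be either the space of all arrays $a=\{a_{\alpha\beta}\}$ in $L^\infty_\per(Y)$, or its subspace of real arrays with $a_{\alpha\beta}=a_{\beta\alpha}^T$. The arrays that satisfy (\ref{2.1}) with some $\lambda>0$ form an open convex set $\mathcal A\subset\mathcal X$.

\begin{theorem}\label{th2}
Let $d\ge2$.

(i) For all $a$ in a dense $G_\delta$ subset of $\mathcal A$, every two-scale approximation satisfies (\ref{2.8}).

(ii) Let $m=2$, $n=1$ and $A=\Delta\kappa\Delta$, where $\kappa\in L^\infty_\per(Y)$, $\kappa\ge1$. If $1/\kappa$ is not a trigonometric polynomial, then every two-scale approximation satisfies (\ref{2.8}). If it is, then for each $L$ there is a two-scale approximation with remainder $O(\e^{L-s-t})$.

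(iii) Let $a$ be any array satisfying (\ref{2.1}) such that $A$ is not equal to a DO with constant coefficients. Then (\ref{2.8}) holds whenever $\phi_1=\psi_1=I$ and the symbols $P_{i,\e}$, $i\ge2$, vanish for $|\xi|>R/\e$, with some fixed $R$.
\end{theorem}

The operator in (ii) belongs to the class studied in \cite{P}: its tensor acts on symmetric matrices by $\xi\mapsto\xi+(\kappa-1)({\rm tr}\,\xi)I$. Thus any nonconstant $\kappa$ with two values is an explicit example in which $\e^4$ is optimal. Part (iii) concerns correctors smoothed by a Fourier cut-off.

Sections 3 and 4 are preparatory and treat the cell problems and the operator $\hat A_\e$. Theorem \ref{th1} is proved in Section 5 and Theorem \ref{th2} in Section 6. Section 7 contains comments on the results and the method.

\section{Cell problems}

{\bf 3.1.} Put $\Gamma=2\pi\Z^d$, $Q=[-\pi,\pi)^d$ and $e_\xi(y)=e^{i\xi\cdot y}$. For periodic $v$ let $\langle v\rangle$ be the mean over $Y$, let $\hat v(k)=\langle e_{-k}v\rangle$, $k\in\Gamma$, and let $\|v\|_s^2=\sum_k(1+|k|^2)^s|\hat v(k)|^2$ define the norm of $H^s_\per$. The inner product of $L^2(Y)$ and the corresponding duality are denoted by $(\cdot,\cdot)_Y$. We write $\tn{\cdot}$ for the norm of operators from $H^{-m}_\per$ to $H^m_\per$; this norm is submultiplicative.

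For a function $u$ on $\rd$ with unitary Fourier transform $\hat u$, the Floquet--Bloch transform is $u_\theta=\sum_{k\in\Gamma}\hat u(\theta+k)e_k$. By the Plancherel identity, $(u,h)=\int_Q(u_\theta,h_\theta)_Y\,d\theta$, and $\|u\|^2_{H^{\pm m}}$ is equivalent to $\int_Q\|u_\theta\|^2_{\pm m}d\theta$. The transform commutes with multiplication by periodic functions and turns $P(D)$ into $P(D+\theta)$. If $(Bu)_\theta=B(\theta)u_\theta$, we call $B(\theta)$ the fibres of $B$. In this case
\begin{equation}\label{3.1}
\|B\|_{H^{-m}\to H^m}\le C\,\mathop{\rm ess\,sup}_{\theta\in Q}\tn{B(\theta)}.
\end{equation}
The fibres of $A$ are the operators from $H^m_\per$ to $H^{-m}_\per$ given by
\[
A(\theta)=\sum_{\alpha,\beta}(D+\theta)^\alpha a_{\alpha\beta}(D+\theta)^\beta=:\sum_{|\mu|\le2m}\theta^\mu A^{(\mu)},
\qquad A(\theta+k)=e_{-k}A(\theta)e_k .
\]
We set $A^{(\mu)}=0$ for $|\mu|>2m$. Taking $u_\theta=\chi(\theta)v$ in (\ref{2.1}) with arbitrary scalar $\chi$, and using continuity in $\theta$, we get
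\begin{equation}\label{3.2}
\Re(A(\theta)v,v)_Y\ge\lambda\sum_{k\in\Gamma}|\theta+k|^{2m}|\hat v(k)|^2,\qquad\theta\in\rd .
\end{equation}
Hence $A(\theta)+z$ is invertible for $\theta\notin\Gamma$, $z\ge0$, and $A(0)$ is invertible on elements with zero mean.

\bigskip
{\bf 3.2.} Set $N^0=I$. For $\gamma\ne0$ define, by induction on $|\gamma|$,
\begin{equation}\label{3.3}
\hat a_\gamma=\sum_{0\ne\mu\le\gamma}\langle A^{(\mu)}N^{\gamma-\mu}\rangle,
\end{equation}
\begin{equation}\label{3.4}
N^\gamma\in H^m_\per,\quad\langle N^\gamma\rangle=0,\quad
A(0)N^\gamma=\sum_{0\ne\mu\le\gamma}\big(N^{\gamma-\mu}\hat a_\mu-A^{(\mu)}N^{\gamma-\mu}\big).
\end{equation}
By (\ref{3.3}) the right-hand side has zero mean, so (\ref{3.4}) is uniquely solvable.

\begin{lemma}\label{lem3.1}
There is $\rho=\rho(d,m,n,\lambda)>0$ such that $\sum_{\gamma\ne0}\rho^{|\gamma|}(\|N^\gamma\|_m+|\hat a_\gamma|)\le C$. For $|\theta|\le\rho$ the sums $N(\theta)=\sum_\gamma\theta^\gamma N^\gamma$ and $\Lambda(\theta)=\sum_{\gamma\ne0}\theta^\gamma\hat a_\gamma$ satisfy
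\begin{equation}\label{3.5}
A(\theta)N(\theta)=N(\theta)\Lambda(\theta),\qquad\langle N(\theta)\rangle=I .
\end{equation}
Furthermore, $N^\gamma=0$ for $0<|\gamma|<m$, $\hat a_\gamma=0$ for $|\gamma|<2m$, and
\begin{equation}\label{3.6}
\Re\Lambda^0(\xi)\ge\lambda|\xi|^{2m}I,\qquad\text{where }\ \Lambda^0(\xi)=\sum_{|\gamma|=2m}\hat a_\gamma\xi^\gamma,\quad\xi\in\rd.
\end{equation}
\end{lemma}
Here and below the real part of a matrix is its Hermitian part.

\medskip
\doc For $\rho\le1$ put $X_q=\sum_{|\gamma|\le q}\rho^{|\gamma|}\|N^\gamma\|_m$ and $X_q'=\sum_{0<|\gamma|\le q}\rho^{|\gamma|}|\hat a_\gamma|$. From (\ref{3.2})--(\ref{3.4}),
\[
X'_q\le C\rho X_{q-1},\qquad X_q\le X_0+C(\rho+X'_q)X_{q-1}.
\]
For small $\rho$, induction gives $X_q\le2X_0$ for all $q$. This proves the first assertion. The first identity in (\ref{3.5}) is (\ref{3.4}) multiplied by $\theta^\gamma$ and summed.

Next, we have
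\[
A(\theta)I=\sum_{\alpha,\beta}\theta^\beta(D+\theta)^\alpha a_{\alpha\beta},\qquad
\langle A(\theta)v\rangle=\sum_{\alpha,\beta}\theta^\alpha\langle a_{\alpha\beta}(D+\theta)^\beta v\rangle .
\]
Thus $A^{(\mu)}I=0$ and $\langle A^{(\mu)}v\rangle=0$ for $|\mu|<m$. By induction, $\hat a_\gamma=0$ and $N^\gamma=0$ for $0<|\gamma|<m$. Hence $\|(D+\theta)^\beta N(\theta)\|_0=O(|\theta|^m)$ for $|\beta|=m$, and $\Lambda(\theta)=\langle A(\theta)N(\theta)\rangle=O(|\theta|^{2m})$.

Finally, take $v=N(\theta)b$, $b\in\C^n$, in (\ref{3.2}) and keep only the term $k=0$:
\[
\lambda|\theta|^{2m}|b|^2\le\Re(N(\theta)\Lambda(\theta)b,N(\theta)b)_Y=\Re b^*\Lambda^0(\theta)b+O(|\theta|^{2m+1})|b|^2 .
\]
By homogeneity, (\ref{3.6}) follows. \qed

For $|\gamma|=m$, problem (\ref{3.4}) reads $A(0)N^\gamma=-\sum_\alpha D^\alpha a_{\alpha\gamma}$. This is the classical cell problem, and $\Lambda^0(D)=\hat A$.

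\bigskip
{\bf 3.3.} Let $\tilde N(\theta)$, $\tilde\Lambda(\theta)$ be the same series for the adjoint operator, whose coefficients $a_{\beta\alpha}^*$ also satisfy (\ref{2.1}). For small real $\theta$ put
\begin{equation}\label{3.7}
\varrho(\theta)=\langle\tilde N(\theta)^*N(\theta)\rangle,\qquad
M(\theta)=\varrho(\theta)^{-1}\tilde N(\theta)^*=:\sum_\delta\theta^\delta M^\delta .
\end{equation}
Since $\varrho(0)=I$, the Neumann series for $\varrho^{-1}$ shows that $\sum\rho^{|\delta|}\|M^\delta\|_m\le C$ after $\rho$ is decreased. Each $M^\delta$ is computed from finitely many cell functions. Both $N-I$ and $\tilde N-I$ have zero mean and are $O(|\theta|^m)$. Hence $\varrho=I+O(|\theta|^{2m})$, and $M^\delta=(\tilde N^\delta)^*$ for $|\delta|<2m$.

Omitting the argument $\theta$, we have $\langle\tilde N^*Av\rangle=\tilde\Lambda^*\langle\tilde N^*v\rangle$ for $v\in H^m_\per$. The choice $v=N$ gives $\varrho\Lambda=\tilde\Lambda^*\varrho$. Therefore $\langle MAv\rangle=\Lambda\langle Mv\rangle$ and $\langle MN\rangle=I$. So the operator
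\begin{equation}\label{3.8}
F(\theta)v=N(\theta)\langle M(\theta)v\rangle\quad\text{satisfies}\quad F^2=F,\quad AF=FA,\quad\tn{F}\le C .
\end{equation}

We now fix $r=r(d,m,n,\lambda)\in(0,\rho]$ so small that
\begin{equation}\label{3.9}
\sum_\gamma r^{|\gamma|}(\|N^\gamma\|_m+\|M^\gamma\|_m)\le C,\qquad
\sum_{|\gamma|>2m}r^{|\gamma|-2m}|\hat a_\gamma|\le\lambda/2,
\end{equation}
\begin{equation}\label{3.10}
\Re((A(\theta)+F(\theta))v,v)_Y\ge c\|v\|_m^2\qquad\text{for }|\theta|\le r .
\end{equation}
The last condition can be met: at $\theta=0$ it follows from (\ref{3.2}) and $F(0)v=\langle v\rangle$, and the form changes by at most $C|\theta|\,\|v\|_m^2$.

\section{The homogenized operator as a smoothing operator}

{\bf 4.1. The symbol.} By (\ref{2.2}), $\hat A_\e=\e^{-2m}\Lambda_L(\e D)$, where
\[
\Lambda_L(\xi)=\sum_{2m\le|\gamma|<2m+L}\hat a_\gamma\xi^\gamma+\lambda|\xi|^{2m}(|\xi|/r)^{2p}I .
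\]
\begin{lemma}\label{lem4.1}
For $\xi\in\rd$ and $|\theta|\le r$,
\begin{equation}\label{4.1}
\Re\Lambda_L(\xi)\ge\tfrac\lambda2|\xi|^{2m}\big(1+(|\xi|/r)^{2p}\big)I,\qquad\Re\Lambda(\theta)\ge\tfrac\lambda2|\theta|^{2m}I,
\end{equation}
\begin{equation}\label{4.2}
|\Lambda(\theta)-\Lambda_L(\theta)|\le2\lambda|\theta|^{2m}(|\theta|/r)^L .
\end{equation}
\end{lemma}
\doc Recall that $2p\ge L$. By (\ref{3.9}), the terms of $\Lambda_L(\xi)$ with $2m<|\gamma|<2m+L$ have total norm at most $\frac\lambda2|\xi|^{2m}\max\{1,(|\xi|/r)^{2p}\}$. For $q\ge1$, the terms of $\Lambda(\theta)$ with $|\gamma|\ge2m+q$ have total norm at most $\frac\lambda2|\theta|^{2m}(|\theta|/r)^q$. These bounds, with $q=1$ and $q=L$, and (\ref{3.6}) give the result. \qed

{\bf 4.2. Two-scale operators.} The operator $\phi P(D)\psi$ with periodic $\phi,\psi$ has the fibres
\begin{equation}\label{4.3}
\phi P(D+\theta)\psi\,v=\sum_{k\in\Gamma}e_k\,\phi\,P(\theta+k)\langle e_{-k}\psi v\rangle .
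\end{equation}
For $j\ge1$, $z\ge0$ and $\theta\notin\Gamma$ put $T_j(\theta,z)=\sum_{k\in\Gamma}T_{j,k}(\theta,z)$, where
\begin{equation}\label{4.4}
T_{j,k}(\theta,z)v=\sum_{|\gamma|+|\delta|<L}(\theta+k)^{\gamma+\delta}e_kN^\gamma\big(\Lambda_L(\theta+k)+z\big)^{-j}\langle e_{-k}M^\delta v\rangle .
\end{equation}
Thus $T_j(\theta,z)$ are the fibres of $\sum_{|\gamma|+|\delta|<L}N^\gamma D^{\gamma+\delta}(\hat A_1+z)^{-j}M^\delta$.

\begin{lemma}\label{lem4.2}
If $\theta\in Q$ and $|\theta+k|\ge r$ (which always holds for $k\ne0$), then
\[
\tn{T_{j,k}(\theta,z)}\le C^j(1+|k|)^{-d-1}.
\]
\end{lemma}
\doc Let $\xi=\theta+k$ and $\tau=|\xi|/r\ge1$. Then $1+|k|\le C|\xi|\le C\tau$ and $|\xi^{\gamma+\delta}|\le r^{|\gamma|+|\delta|}\tau^{L-1}$. By (\ref{4.1}), $|(\Lambda_L(\xi)+z)^{-j}|\le C^j|\xi|^{-2m}\tau^{-2p}$. Multiplication by $e_{\pm k}$ has norm at most $C(1+|k|)^m$ in $H^m_\per$. So (\ref{3.9}) gives
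\[
\tn{T_{j,k}(\theta,z)}\le C^j(1+|k|)^{2m}|\xi|^{-2m}\tau^{L-1-2p},
\]
and $L-1-2p\le-d-1$. \qed

For $z>0$ the remaining term ($k=0$, $|\theta|<r$) has norm at most $Cz^{-j}$. By (\ref{3.1}) and scaling, $T_\e$ is bounded from $H^{-m}(\rd)$ to $H^m(\rd)$.

\section{Estimates with correctors}

In this section we prove Theorem \ref{th1}.

\medskip
{\bf 5.1. Cancellation of singularities.} For $j\ge1$, $z\ge0$ and $\theta\notin\Gamma$ let
\[
E_j(\theta,z)=(A(\theta)+z)^{-j}-T_j(\theta,z).
\]
\begin{lemma}\label{lem5.1}
For $\theta\in Q\setminus\{0\}$,
\begin{equation}\label{5.1}
\tn{E_j(\theta,z)}\le C^j\Big(1+\frac{(|\theta|/r)^L}{(|\theta|^{2m}+z)^j}\Big).
\end{equation}
\end{lemma}
\doc If $|\theta|\ge r$, both terms of $E_j$ are bounded by $C^j$, in view of (\ref{3.2}) and Lemma \ref{lem4.2}.

Let $0<|\theta|<r$, and omit the argument $\theta$. By (\ref{3.5}), $(A+z)^{-j}N=N(\Lambda+z)^{-j}$. By (\ref{3.8}), the invertible operators $A+z$ and $A+F+z$ commute with $F$ and coincide on its kernel. Hence
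\[
(A+z)^{-j}=N(\Lambda+z)^{-j}\langle M\,\cdot\,\rangle+(A+F+z)^{-j}(I-F).
\]
Subtracting (\ref{4.4}), we find
\begin{equation}\label{5.2}
E_j=(A+F+z)^{-j}(I-F)-\sum_{k\ne0}T_{j,k}+S_j,
\end{equation}
\begin{equation}\label{5.3}
\begin{aligned}
S_j={}&N\big[(\Lambda+z)^{-j}-(\Lambda_L+z)^{-j}\big]\langle M\,\cdot\,\rangle\\
&+\sum_{|\gamma|+|\delta|\ge L}\theta^{\gamma+\delta}N^\gamma(\Lambda_L+z)^{-j}\langle M^\delta\,\cdot\,\rangle .
\end{aligned}
\end{equation}
The first two terms of (\ref{5.2}) are bounded by $C^j$, in view of (\ref{3.10}) and Lemma \ref{lem4.2}. The square bracket in (\ref{5.3}) equals
\begin{equation}\label{5.4}
\sum_{q=1}^j(\Lambda+z)^{-q}(\Lambda_L-\Lambda)(\Lambda_L+z)^{q-j-1}.
\end{equation}
By (\ref{4.1}), the inverses of $\Lambda+z$ and $\Lambda_L+z$ have norms at most $C(|\theta|^{2m}+z)^{-1}$. Using (\ref{4.2}) for the first term of (\ref{5.3}) and (\ref{3.9}) for the second, we obtain $\tn{S_j}\le C^j(|\theta|/r)^L(|\theta|^{2m}+z)^{-j}$. \qed

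{\bf 5.2. The approximation.} We proceed in four steps. Put $\sigma=L/(2m)$, and let $K\ge0$ be the integer with $K<\sigma\le K+1$. Note that $K+1\le L$.

\medskip
$1^\circ$ For $1\le j\le K$ we \emph{define} $B_j$ as the operator with the fibres
\begin{equation}\label{5.5}
B_j(\theta)=E_j(\theta,0)=A(\theta)^{-j}-T_j(\theta,0).
\end{equation}
This is the meaning of (\ref{2.4}). Since $2mj<L$, (\ref{5.1}) and (\ref{3.1}) give $\|B_j\|_{H^{-m}\to H^m}\le C^L$.

\medskip
$2^\circ$ We claim that, for $0<z\le1$ and $\theta\in Q\setminus\{0\}$,
\begin{equation}\label{5.6}
\tn{E_1(\theta,z)-\textstyle\sum_{j=1}^K(-z)^{j-1}B_j(\theta)}\le C^Lz^{\sigma-1}.
\end{equation}
Indeed, $|\theta|^L\le(|\theta|^{2m}+z)^\sigma$ and $\sigma\le K+1$, so (\ref{5.1}) yields
\[
\tn{E_{K+1}(\theta,z)}\le C^Lz^{\sigma-K-1},\qquad0<z\le1 .
\]
For $K=0$ this is (\ref{5.6}). Let $K\ge1$. For fixed $\theta$ the functions $E_j$ are smooth in $z\ge0$, and $\partial_zE_j=-jE_{j+1}$; the series in $k$ may be differentiated by Lemma \ref{lem4.2}. By Taylor's formula, the operator in (\ref{5.6}) equals
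\[
(-1)^KK\int_0^z(z-w)^{K-1}E_{K+1}(\theta,w)\,dw .
\]
Its norm is at most $KC^Lz^{\sigma-1}/(\sigma-K)$. Since $\sigma-K\ge1/(2m)$, the claim follows.

\medskip
$3^\circ$ Take $z=\e^{2m}$. As $U_\e DU_\e^{-1}=\e D$, the operator $U_\e^{-1}\big((A_\e+1)^{-1}-T_\e\big)U_\e$ has the fibres $zE_1(\theta,z)$. By (\ref{5.6}) and (\ref{3.1}), the operator in (\ref{2.5}) equals $U_\e\mathcal RU_\e^{-1}$ with
\[
\|\mathcal R\|_{H^{-s}\to H^t}\le\|\mathcal R\|_{H^{-m}\to H^m}\le C^Lz^\sigma=C^L\e^L .
\]
Since $\|U_\e\|_{H^t\to H^t}\le\e^{-t}$ and $\|U_\e^{-1}\|_{H^{-s}\to H^{-s}}\le\e^{-s}$, we arrive at (\ref{2.5}).

\medskip
$4^\circ$ It remains to prove (\ref{2.6}). In this step constants may depend on $L$. Put $\nu=L-2mj\ge1$.

The symbol $\Lambda_L$ is an elliptic polynomial, so each $\theta$-derivative of $T_{j,k}(\theta,0)$ obeys the bound of Lemma \ref{lem4.2}, with another constant. Hence $B_j(\theta)$ is smooth on $\rd\setminus\Gamma$, and the first two terms of (\ref{5.2}) with $z=0$ are smooth near $\theta=0$.

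Say that a function has order $q$ if its derivatives $\partial_\theta^\mu$ are $O(|\theta|^{q-|\mu|})$ on $0<|\theta|<r/2$ for all $\mu$. Orders add under multiplication. By Lemma \ref{lem4.1} and analyticity, $\Lambda^{-1}$ and $\Lambda_L^{-1}$ have order $-2m$, and $\Lambda-\Lambda_L$ has order $2m+L$. A power series that starts with degree $L$ has order $L$. Therefore (\ref{5.3}) and (\ref{5.4}) show that $S_j(\theta,0)$ has order $\nu$. In particular,
\begin{equation}\label{5.7}
B_j(\theta)\ \text{ has a limit in the norm }\tn{\cdot}\text{ as }\theta\to0 .
\end{equation}

The operators $\mathcal B(\theta)=e_\theta B_j(\theta)e_{-\theta}$ in $L^2(Y)$ are $\Gamma$-periodic in $\theta$. If $f$ is supported in $Y$, then $f_\theta=(2\pi)^{-d/2}e_{-\theta}f$ on $Y$, and Fourier inversion gives
\[
(B_jf)(y+x)=(2\pi)^{-d}\int_Qe^{i\theta\cdot x}(\mathcal B(\theta)f)(y)\,d\theta,\qquad y\in Y,\ x\in\Z^d .
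\]
On $Q$, the function $\mathcal B$ is the sum of a smooth periodic function and a function of order $\nu$ that is smooth for $\theta\ne0$ and supported in $|\theta|<r/2$. The Fourier coefficients of the former decay faster than any power. Split the latter by a smooth cut-off at $|\theta|\sim1/|x|$. The inner part contributes $O(|x|^{-d-\nu})$. So does the outer part, after $d+\nu+1$ integrations by parts. Theorem \ref{th1} is proved.

\section{Lower bounds for two-scale approximations}

In this section $d\ge2$, and we prove Theorem \ref{th2}. The idea is to look at the diagonals of the matrices of our operators in the Fourier basis. For (\ref{2.7}) all the diagonals are convolutions of finitely many functions with summable sequences. For $A^{-1}$ this is usually not so, even approximately.

\medskip
{\bf 6.1. Preliminaries.} Fix a family (\ref{2.7}) and $s,t\in[0,m]$. Put $z=\e^{2m}$ and
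\[
\omega(\e)=\e^{s+t-2m}\|(A_\e+1)^{-1}-\T_\e\|_{H^{-s}\to H^t}+z .
\]
Then (\ref{2.8}) amounts to $\liminf\omega(\e)>0$. Let
\[
\T'=z^{-1}U_\e^{-1}\T_\e U_\e=\sum_i\phi_iP_i(D)\psi_i,\qquad P_i(\xi)=z^{-1}P_{i,\e}(\xi/\e),
\]
and $\Omega_\eta=\{\xi:{\rm dist}(\xi,\Gamma)>\eta\}$ for $0<\eta\le1$. If $\hat f$ is supported in $\Omega_\eta$, then $\|U_\e f\|_{H^{-s}}\le(\e/\eta)^s\|f\|$. For $\theta\in\Omega_\eta$, the resolvent identity and (\ref{3.2}) bound the $L^2(Y)$-norm of $(A(\theta)+z)^{-1}-A(\theta)^{-1}$ by $C_\eta z$. Consequently, with $A^{-1}$ defined by its fibres,
\begin{equation}\label{6.1}
|(A^{-1}f-\T'f,h)|\le C_\eta\,\omega(\e)\|f\|\,\|h\|\qquad\text{if }\ \hat f,\hat h\in C_0^\infty(\Omega_\eta).
\end{equation}

Let $\mathbf b$ be the first basis vector of $\C^n$. The \emph{diagonals} of $A^{-1}$ are the functions
\[
g_l(\xi)=(A(\xi)^{-1}\mathbf b,e_l\mathbf b)_Y,\qquad l\in\Gamma,\quad\xi\notin\Gamma .
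\]
They satisfy
\begin{equation}\label{6.2}
g_l(\theta+k)=(A(\theta)^{-1}e_k\mathbf b,e_{k+l}\mathbf b)_Y,\qquad k\in\Gamma .
\end{equation}
So $g_l$ is smooth, and it is bounded on every $\Omega_\eta$ together with each of its derivatives.

The commutative convolution ring $\ell^1=\ell^1(\Gamma)$ acts on $L^\infty(\Omega_\eta)$ by $(b*g)(\xi)=\sum_qb(q)g(\xi-q)$. We call a family $\{g_l\}_{l\in\I}$ \emph{independent} if a finite sum $\sum_lb_l*g_l$ with $b_l\in\ell^1$ vanishes on $\rd\setminus\Gamma$ only when all $b_l$ are zero.

\begin{lemma}\label{lem6.1}
If the diagonals $\{g_l\}_{l\in\I}$ are independent for some infinite $\I\subset\Gamma$, then every two-scale approximation satisfies (\ref{2.8}).
\end{lemma}
\doc The upper left entry of $\T'$ is a sum of the same form with scalar $\phi_i,P_i,\psi_i$ and a larger $J$. We keep the same notation for it.

In (\ref{6.1}) take $f,h$ parallel to $\mathbf b$, with $\hat f$ and $\hat h(\cdot+l)$ supported in one small ball in $\Omega_\eta$. By (\ref{4.3}), the form on the left is $\int(g_l-t_l)(\xi)\hat f(\xi)\cdot\overline{\hat h(\xi+l)}\,d\xi$, where
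\[
t_l=\sum_{i=1}^Jc_{li}*P_i,\qquad c_{li}(q)=\hat\phi_i(l+q)\hat\psi_i(-q).
\]
The sequences $c_{li}$ do not depend on $\e$, and they belong to $\ell^1$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{6.3}
\|g_l-t_l\|_{L^\infty(\Omega_\eta)}\le C_\eta\,\omega(\e).
\end{equation}

Let $l$ run over $J+1$ elements of $\I$. There are $b_l\in\ell^1$, not all zero, such that $\sum_lb_l*c_{li}=0$ for every $i$. This is clear if all $c_{li}$ vanish. Otherwise take a nonzero minor of maximal size of the matrix $(c_{li})$ over the ring $\ell^1$, and border it with one more row and with the column $i$. The resulting determinant is zero. The cofactors of its last column do not depend on $i$, and one of them is nonzero. We take them as $b_l$, and set $b_l=0$ for the remaining rows.

It follows that $\sum_lb_l*t_l=0$ for all $\e$. On the other hand, the continuous function $g=\sum_lb_l*g_l$ does not depend on $\e$ and, by independence, is not identically zero on some $\Omega_\eta$. By (\ref{6.3}),
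\[
0<\|g\|_{L^\infty(\Omega_\eta)}\le C_\eta\,\omega(\e)\sum_l\|b_l\|_{\ell^1},
\]
which bounds $\omega(\e)$ from below. \qed

\begin{lemma}\label{lem6.2}
Let $w(\xi)=|\xi|^{-2}$ or $w(\xi)=\xi_1^m|\xi|^{-2m}$, and let $w_l(\xi)=w(\xi)w(\xi+l)$. If $\I\subset\Gamma$ and $\I\cap(-\I)=\emptyset$, then $\{w_l\}_{l\in\I}$ is independent.
\end{lemma}
\doc We may assume that $\I$ is finite. Write $w(\xi)=\varpi(\xi)(\xi\cdot\xi)^{-\nu}$, where $(\varpi,\nu)=(1,1)$ or $(\xi_1^m,m)$. This extends $w$ to complex $\xi$. For $k\in\Gamma\setminus\{0\}$ and $\theta\in\C^d$, $|\theta|<1$, we have
\[
|(\theta+k)\cdot(\theta+k)|\ge|k|^2-2|k|-1\ge|k|^2/2 .
\]
So the functions $w(\theta+k)$, $k\ne0$, are holomorphic and uniformly bounded in this ball.

Suppose that $\sum_lb_l*w_l=0$. Fix $q_0\in\Gamma$ and put $\xi=q_0+\theta$. The only terms $b_l(q)w_l(\xi-q)$ singular at $\theta=0$ are those with $q=q_0$ or $q=q_0+l$. Their sum is $w(\theta)V(\theta)$, where
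\[
V(\theta)=\sum_{k\in\I\cup(-\I)}\beta_kw(\theta+k),\qquad\beta_l=b_l(q_0),\quad\beta_{-l}=b_l(q_0+l)\quad(l\in\I).
\]
The other terms add up to a holomorphic function $H(\theta)$. Hence $\varpi V=-(\theta\cdot\theta)^\nu H$, first for real and then for complex $\theta$ with $|\theta|<1$.

Let $\mathbf e$ be the first basis vector of $\rd$. The vectors
\[
\mathbf e,\qquad k,\qquad\frac{k}{|k|^2}-\frac{k'}{|k'|^2},\qquad2k_1k-|k|^2\mathbf e\qquad(k,k'\in\I\cup(-\I),\ k\ne k')
\]
are nonzero; the last one has length $|k|^2$. Choose $u\in\rd$ orthogonal to none of them. Since $d\ge2$, there is $v\in\rd$ with $v\perp u$ and $|v|=|u|$. Then $\zeta=u+iv$ satisfies $\zeta\cdot\zeta=0$ and $\varpi(\zeta)\ne0$. Therefore the rational function
\[
V(\tau\zeta)=\sum_k\beta_k\,\frac{\varpi(\tau\zeta+k)}{(|k|^2+2\tau\,\zeta\cdot k)^\nu}
\]
vanishes for small $\tau\in\C$, and so identically. By the choice of $u$, the points $\tau_k=-|k|^2/(2\zeta\cdot k)$ are finite and distinct, and
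\[
\tau_k\zeta_1+k_1=\frac{\zeta\cdot(2k_1k-|k|^2\mathbf e)}{2\zeta\cdot k}\ne0 .
\]
Thus the fractions have genuine poles at distinct points, and all $\beta_k$ vanish. In particular $b_l(q_0)=0$, where $q_0$ was arbitrary. \qed

{\bf 6.2. Proof of (ii).} For $A=\Delta\kappa\Delta$ and $\theta\notin\Gamma$,
\begin{equation}\label{6.4}
A(\theta)^{-1}=|D+\theta|^{-2}\,\kappa^{-1}\,|D+\theta|^{-2}.
\end{equation}
So $g_l=\widehat{\kappa^{-1}}(l)\,w_l$ with $w=|\xi|^{-2}$. If $1/\kappa$ is not a trigonometric polynomial, there is an infinite set $\I$ with $\I\cap(-\I)=\emptyset$ on which $\widehat{\kappa^{-1}}$ does not vanish. Lemmas \ref{lem6.2} and \ref{lem6.1} give (\ref{2.8}).

Now let $1/\kappa$ be a trigonometric polynomial. By (\ref{6.4}) and the rule $P(D)e_l=e_lP(D+l)$, the operator (\ref{5.5}) is a finite sum $\sum_i\phi_iP_i(D+\theta)\psi_i$, with $\phi_i,\psi_i$ independent of $\theta$ and with symbols $P_i$ bounded on every $\Omega_\eta$. For $|\theta|\le\eta$ and $k\in\Gamma$, replace the value $P_i(\theta+k)$ by $P_i(\eta\mathbf e+k)$. This gives bounded symbols $P_i^\eta$. The operator $B_j^\eta=\sum_i\phi_iP_i^\eta(D)\psi_i$ has the fibres $B_j(\eta\mathbf e)$ for $|\theta|\le\eta$, and $B_j(\theta)$ for the other $\theta\in Q$. By (\ref{5.7}) and (\ref{3.1}), we can choose $\eta=\eta(\e)$ so that $\|B_j^\eta-B_j\|_{H^{-m}\to H^m}\le\e^L$. Replacing $B_j$ by $B_j^\eta$ in (\ref{2.5}), we obtain a two-scale approximation with remainder $O(\e^{L-s-t})$.

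\bigskip
{\bf 6.3. Proof of (i).} Let $\I_J=\{2\pi q\mathbf e:1\le q\le J\}$. By Lemma \ref{lem6.1} and Baire's theorem, it suffices to show for each $J$ that $\{g_l\}_{l\in\I_J}$ is independent for $a$ in a dense $G_\delta$ subset of $\mathcal A$. Below $l\in\I_J$, $\theta\notin\Gamma$, and $\partial=\partial^d/\partial\theta_1^d$.

\medskip
$1^\circ$ The operator $\partial(A(\theta)^{-1})$ is of trace class in $L^2(Y)$, and it is real analytic in $a\in\mathcal A$ with respect to the trace norm.

To see this, let $Z=(1-\Delta)^{-1/2}$ on periodic functions. It belongs to the Schatten class of index $d+1$. The operator $\mathsf A(\theta)=Z^mA(\theta)Z^m$ is bounded and invertible in $L^2(Y)$, and it is linear in $a$. Its $q$-th derivative in $\theta_1$ is a sum of terms $Z^{q'}XZ^{q-q'}$, $0\le q'\le q$, with $X$ bounded and linear in $a$. Hence $\partial(A(\theta)^{-1})=Z^m\partial(\mathsf A(\theta)^{-1})Z^m$ is a finite sum of products. Each product has $d+2m$ factors $Z$, and its other factors are bounded and analytic in $a$. H\"older's inequality for Schatten classes proves the claim.

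For a trace class operator $X$, the sum $\sum_k|(Xe_k\mathbf b,e_{k+l}\mathbf b)_Y|$ does not exceed the trace norm. So, by (\ref{6.2}), the Fourier series
\[
G_l(a;x,\theta)=\sum_{k\in\Gamma}\partial g_l(\theta+k)e^{ik\cdot x},\qquad x\in\mathbb T^d=\rd/\Z^d,
\]
converges absolutely, and its sequence of coefficients is an $\ell^1$-valued real analytic function of $a$.

\medskip
$2^\circ$ Suppose that for a dense set of points $x$ the $J$ functions $\theta\mapsto G_l(a;x,\theta)$ are linearly independent over $\C$. Then $\{g_l\}$ is independent. Indeed, applying $\partial$ to a relation $\sum_lb_l*g_l=0$ and passing to Fourier series, we get
\[
\sum_l\check b_l(x)G_l(a;x,\theta)=0,\qquad\check b_l(x)=\sum_qb_l(q)e^{iq\cdot x}.
\]
The continuous functions $\check b_l$ then vanish on a dense set, and so $b_l=0$.

\medskip
$3^\circ$ Take $w=\xi_1^m|\xi|^{-2m}$ and put $W_l(x,\theta)=\sum_k\partial w_l(\theta+k)e^{ik\cdot x}$. The coefficients are $O(|k|^{-2m-d})$. We claim that the functions $\theta\mapsto W_l(x,\theta)$ are linearly independent for a dense set of $x$.

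If not, the matrix $(W_l(x,\theta))$, with rows $l$ and columns $\theta$, has rank less than $J$ for all $x$ in a nonempty open set $\mathcal O$. Take a minor of maximal size among those that do not vanish identically on $\mathcal O$ (the empty minor equals 1). Border it with one more row and an arbitrary column $\theta$, and expand along this column. We get $\sum_l\beta_l(x)W_l(x,\theta)=0$ for $x\in\mathcal O$ and all $\theta$. Here the $\beta_l$ are absolutely convergent Fourier series, independent of $\theta$ and not all zero on $\mathcal O$. Multiplying them by a suitable function from $C_0^\infty(\mathcal O)$ and taking Fourier coefficients, we obtain $b_l\in\ell^1$, not all zero, such that $H=\sum_lb_l*w_l$ satisfies $\partial H=0$ on $\rd\setminus\Gamma$.

A line that is parallel to $\mathbf e$ and misses $\Gamma$ lies in some $\Omega_\eta$. On such a line $H$ is a polynomial, and it tends to zero at infinity by dominated convergence. Hence $H=0$ on these lines and, by continuity, on $\rd\setminus\Gamma$. This contradicts Lemma \ref{lem6.2}.

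\medskip
$4^\circ$ Let $x$ be a point of the dense set from $3^\circ$. Choose $\theta^1,\dots,\theta^J$ with $\det(W_l(x,\theta^q))\ne0$, and consider the real analytic function $\mathcal D_x(a)=\det(G_l(a;x,\theta^q))$ on $\mathcal A$. For small real $\tau$, the operator
\[
\big((-\Delta)^m-\tau D_1^m\,\beta(y)\,D_1^m\big)I,\qquad\beta(y)=2\sum_{l\in\I_J}\cos(l\cdot y),
\]
is given by a real symmetric array $a_\tau\in\mathcal A$ that is affine in $\tau$. The Neumann series shows that its diagonals are $g_l=\tau w_l+O(\tau^2)$, locally uniformly in $\xi\notin\Gamma$ together with derivatives. In view of $1^\circ$,
\[
\mathcal D_x(a_\tau)=\tau^J\det(W_l(x,\theta^q))+O(\tau^{J+1}).
\]
So $\mathcal D_x$ is not identically zero. As $\mathcal A$ is connected, the set $\{\mathcal D_x\ne0\}$ is open and dense in $\mathcal A$. Intersecting these sets over a countable dense family of points $x$ and applying $2^\circ$, we complete the proof.

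\bigskip
{\bf 6.4. Proof of (iii).} Suppose that $\liminf\omega(\e)=0$. By (\ref{4.3}), each fibre of $\T'$ is the sum of $P_1(D+\theta)$ and an operator of rank at most $J'$, where $J'$ does not depend on $\e$ and $\theta$.

Fix $x\in\rd$, and let $A^x$ be the operator with the coefficients $a(\cdot+x)$. Translation by $x$ conjugates $A(\theta)$ to $A^x(\theta)$ and commutes with $P_1(D+\theta)$. Hence (\ref{6.1}) shows that the distance in the $L^2(Y)$ operator norm from $A(\theta)^{-1}-A^x(\theta)^{-1}$ to the operators of rank at most $2J'$ does not exceed $C\omega(\e)$. This holds for almost all $\theta\in\Omega_1$, and by continuity for all of them. Fix such a $\theta$. Then $A(\theta)^{-1}-A^x(\theta)^{-1}$ has finite rank, and by the resolvent identity so does $V=A(\theta)-A^x(\theta)$.

Let $\Sigma\subset\mathbb T^d$ be the set of points every neighbourhood of which supports a smooth $v$ with $Vv\ne0$. Since $V$ has finite rank and does not enlarge supports, $\Sigma$ is finite. By a partition of unity, $Vv$ is supported in $\Sigma$ for every smooth $v$. If, in addition, $e_\theta v$ is a polynomial of degree less than $m$ near each point of $\Sigma$, then $(D+\theta)^\beta v=0$ there for $|\beta|=m$, and so $Vv=0$.

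Such functions $v$ are dense in $H^m_\per$. Indeed, replacing a smooth function by its Taylor polynomial of degree $m-1$ near a point, by means of a cut-off at scale $\eta$, changes it by $O(\eta^{d/2})$ in $H^m$. Thus $V=0$. The operators being local, this means that $A=A^x$. Averaging over $x\in Y$ gives $A=\sum\langle a_{\alpha\beta}\rangle D^{\alpha+\beta}$, contrary to the assumption. Theorem \ref{th2} is proved.

\section{Some remarks}

\quad\ \textbf{Remark 1.} In the model case with $L=4$, formula (\ref{2.3}) reads
\[
T_\e=(\hat A_\e+1)^{-1}+K_\e+K_\e^*,\qquad K_\e=\sum_{|\gamma|=2,3}\e^{|\gamma|}N^\gamma_\e D^\gamma(\hat A_\e+1)^{-1}.
\]
This one operator has remainder $O(\e^4)$ in the $(L^2\to L^2)$-norm and $O(\e^2)$ in the $(L^2\to H^2)$-norm. By Theorem \ref{th2}, neither order can be improved by two-scale terms for this class of operators.

\textbf{Remark 2.} The corrector in the main theorem of the preprint \cite{P} contains the term $2M_\e=-\frac14\Delta(\hat A_\e+1)^{-1}$ (in the notation used there), which has no counterpart in (\ref{2.3}). This term should be deleted, as the case of constant coefficients shows. In the last step of the proof in \cite{P}, the two occurrences of $M_\e$ cancel rather than add.

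\textbf{Remark 3.} The constant $C$ in (\ref{2.5}) does not depend on $L$. So for each fixed $\e<1/C$ the approximations converge to the resolvent geometrically as $L\to\infty$, in the $(H^{-m}\to H^m)$-norm.

\textbf{Remark 4.} The microscopic correctors require the cell problems $A(\theta)v=g$ for all $\theta\in Q$ and all $g$, but these problems do not contain $\e$. Theorem \ref{th2} shows that finitely many two-scale terms cannot replace them in general. We have described the exceptional coefficients only within the family $\Delta\kappa\Delta$.

The correctors can be made local. By (\ref{2.6}) and Schur's test, deleting the blocks of $B_j$ with $|x-x'|>R$ changes it by $O(R^{2mj-L})$ in the operator $L^2$-norm. Take $R=\e^{-\vartheta}$ with $0<\vartheta<1$. Then the truncated correctors have range $O(\e^{1-\vartheta})$, and the $L^2$-remainder is $O(\e^{\vartheta L})$, where $L$ is arbitrary.

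\textbf{Remark 5.} The proof in \cite{P} uses two-scale expansions with Steklov smoothing. Ours belongs to the spectral approach of Birman and Suslina \cite{BS1}, \cite{BS2}, which was developed for high-order operators in \cite{V}, \cite{KS}, \cite{SS20}, \cite{SS23}. The scaling, the Floquet--Bloch transform and the separation of the spectral edge by the projection $F(\theta)$ come from there. Taylor coefficients of Bloch waves serve as correctors for the second-order wave equation in \cite{BG}, \cite{DGR}. The stabilization of a truncated homogenized operator by a high power of the Laplacian is taken from \cite{BG}. What we add is the cancellation (\ref{5.1}) for all powers of the resolvent, which allows the remainder itself to be expanded in powers of $\e^{2m}$, and the lower bounds of Section 6.

\end{document}
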